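\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\sgn}{sgn}

\title[Rigidity of tropical curve counts]{Block--G\"ottsche refinements and the rigidity of tropical curve counts in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical geometry, enumerative geometry, refined invariants, Nambu bracket}
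\thanks{\emph{2020 Mathematics Subject Classification:} Primary 14T90, 14N10, Secondary 17A42}

\begin{document}

\begin{abstract}
Plane tropical curves through given points can be counted with the Block--G\"ottsche multiplicities, which are Laurent polynomials interpolating between the complex and the real count. We prove that the count of rational curves through points in $\PP^r$ has no such refinement for any $r\ge3$. More precisely, a nowhere vanishing multiplicity that factors at the marked points and is invariant across each wall equals the complex multiplicity up to a factor depending only on the degree. In particular, no such multiplicity interpolates between the Gromov--Witten and Welschinger invariants of $\PP^3$. The proof turns the wall-crossing relations into the fundamental identity of a deformed Nambu bracket and shows that the deformation is trivial.
\end{abstract}

\maketitle

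\section{Introduction}

By Mikhalkin's correspondence theorem \cite{Mi05} one can count plane algebraic curves through given points by counting tropical curves, each with the product $\prod_V m_V$ of its vertex multiplicities. Block and G\"ottsche \cite{BG16} replaced this number by the Laurent polynomial
\[ \prod_V [m_V]_q, \qquad\text{where}\quad [k]_q=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}}, \]
and Itenberg and Mikhalkin \cite{IM13} proved that the resulting count is still independent of the points. For rational curves it specializes to the Gromov--Witten invariant at $q=1$ and to the Welschinger invariant at $q=-1$. The proof of invariance is local. When the points cross a wall some curve acquires a 4-valent vertex, and one checks that the resolutions of this vertex contribute the same amount on the two sides. Several other counts of plane curves have since been refined in this way (see e.g.\ \cite{BS16,GS19}), which led Shustin \cite{Sh18} to ask which tropical invariants admit a refinement.

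The most basic case outside the plane is the count of rational curves of degree $d$ through points in $\PP^r$. It has a correspondence theorem \cite{NS06}. For $r=3$ it also has a real counterpart \cite{We05}, and the complex and real numbers for $2d$ points have both been computed tropically \cite{BM07}:
\[ \begin{array}{c|ccccc}
 d & 1&2&3&4&5\\ \hline
 N_d & 1&0&1&4&105\\
 |W_d| & 1&0&1&0&45
\end{array} \]
However, the complex multiplicity in $\RR^r$ is a determinant that does not split into vertex factors, so there is no obvious way to refine it (see the introduction of \cite{Bl20}). Mandel and Ruddat expressed this determinant by Schouten brackets of polyvector fields. They observed that a suitable $q$-deformation of these brackets would give refined invariants, and left open whether there is one beyond functions and vector fields (\cite{MR19} section 1.2). Shustin \cite{Sh18} and Blomme \cite{Bl20} did construct refined invariants in any dimension, but they need restrictions on the incidence conditions. For point conditions the existence of a refinement has, to our knowledge, remained open.

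We answer this question in the negative for all $r\ge3$. The first sign of an obstruction is already visible for two points.

\begin{example}\label{ex-naive}
Consider tropical curves in $\RR^3$ with the four ends
\[ v_0=(1,0,0),\quad v_1=(1,2,0),\quad v_2=(0,0,1),\quad v_3=(-2,-2,-1). \]
Exactly one of them passes through two general points, and its complex multiplicity is $2$. Let us try to correct this number by the factors $[m_V]_q/m_V$, where $m_V$ is the lattice area spanned by two edges at $V$. If the points are such that $v_0$ meets $v_1$ we get $\frac12(q+2+q^{-1})$. If they are such that $v_0$ meets $v_2$ we get $2$. So this count is not invariant.
\end{example}

This only rules out one formula, and a true refinement might be as non-local as the determinant itself. We will therefore allow the following much larger class of multiplicities. Cut a curve at its marked points, assign an arbitrary non-zero value to each piece, and take the product. We do not assume any symmetry, nor any regularity in the direction vectors. We only require that the wall-by-wall proof of invariance works, and we require this only for the curves of degree $d$ that correspond to $\PP^r$. In the plane the Block--G\"ottsche multiplicities satisfy these conditions. Our main result, theorem \ref{thm-main}, says that for $r\ge3$ every such multiplicity $\mu$ is of the form
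\[ \mu=\kappa\,\tau^n\,\beta^d\cdot m, \]
where $m$ is the complex multiplicity, $n$ is the number of points, and $\kappa,\tau,\beta$ are constants. So the count contains no information beyond the Gromov--Witten invariants, and it cannot specialize to the numbers $W_d$ (corollary \ref{cor-welschinger}). For multiplicities that differ from $m$ by vertex factors, as in example \ref{ex-naive}, we can replace the wall-by-wall condition by plain independence of the points, provided that this holds for all toric degrees (theorem \ref{thm-vertex}).

The difference between the plane and higher dimensions has an algebraic explanation.

\begin{example}\label{ex-nambu}
A curve through two points in $\RR^r$ has $r+1$ ends $v_0,\dots,v_r$ and complex multiplicity $|\det(v_1,\dots,v_r)|$. These determinants are the structure constants of the Nambu bracket \cite{Na73}
\[ [z^{v_1},\dots,z^{v_r}]=\det(v_1,\dots,v_r)\,z^{v_1+\dots+v_r} \]
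on Laurent polynomials. Any other multiplicity defines a deformation of this bracket. We will see that the walls for curves through three points force it to satisfy Filippov's fundamental identity \cite{Fi85}: fixing $r-1$ arguments gives a derivation. For $r=2$ this is the Jacobi identity, which also holds for the constants $[\det(v_1,v_2)]_q$ of the quantum torus. For $r\ge3$ we will show that the wall-crossing relations leave no freedom apart from rescaling.
\end{example}

The link between tropical invariance and the Jacobi identity is known, see \cite{LP18,MR19}. It is also known that Nambu brackets resist quantization. In particular Hoppe (\cite{Ho96} section 5) excluded deformations of a certain natural type for $r>2$. We do not use such results, but prove the rigidity statement that we need directly, for structure constants that are arbitrary functions on the lattice.

Our theorems concern genus $0$ and point conditions. They say nothing about refinements that include tropical curves of higher genus, such as Parker's formula for toric threefolds \cite{Pa17}. Outside the setting of theorem \ref{thm-vertex} they also do not cover counts whose invariance would come from cancellations between different walls.

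In section \ref{sec-curves} we set up tropical curves and multiplicities, and extend multiplicities from $\PP^r$ to more general degrees. In section \ref{sec-bracket} we construct the bracket and derive its identities from the walls. Section \ref{sec-rigid} determines its structure constants. In section \ref{sec-main} we pass to curves through any number of points and prove the theorems.

\section{Tropical curves and their multiplicities}\label{sec-curves}

All multiplicities in this paper depend only on combinatorial types, so we start with these. Throughout, $r\ge3$ is an integer and $R$ is a commutative $\QQ$-algebra. The main example is the field $R=\CC(q^{1/2})$.

\begin{definition}[Tropical curves]\label{def-type}\leavevmode
\begin{enumerate}
\item A \emph{type} is a finite tree with unbounded edges whose vertices have valence at least 3. Some of the unbounded edges are \emph{marked points} $x_1,\dots,x_n$, with $n\ge1$, and have direction $0$. The others are called \emph{ends} and have directions in $\ZZ^r\setminus\{0\}$ that add up to $0$. The multiset $\Delta$ of these directions is the \emph{degree}. The direction of an oriented bounded edge is the sum of the ends towards which it points. We always assume that
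\begin{equation}\label{eq-dim} |\Delta|=(r-1)(n-1)+2. \end{equation}
\item Let $e_1,\dots,e_r$ be the negatives of the unit vectors, and let $e_0=(1,\dots,1)$. A type has \emph{degree $d$} if $\Delta$ consists of $d$ copies of each $e_i$.
\item A \emph{tropical curve} of type $\alpha$ is given by the position of one vertex in $\RR^r$ and a positive length for each bounded edge. The positions of the marked points depend linearly on these data. If $\alpha$ is 3-valent then the matrix of this \emph{evaluation map} is square by \eqref{eq-dim}. The absolute value of its determinant is the \emph{complex multiplicity} $m(\alpha)$. We call $\alpha$ \emph{regular} if it is 3-valent and $m(\alpha)\neq0$.
\end{enumerate}
\end{definition}

The curves through $n$ general points are of regular type. Counting those of degree $d$ with the multiplicity $m$ gives the number of complex rational curves of degree $d$ through $n$ general points in $\PP^r$ (see \cite{NS06}, and \cite{GKM09,Gr16} for this form of the multiplicity).

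\begin{remark}\label{rem-singular}
A type is not regular if it has a bounded edge of direction $0$, or a bounded edge with all marked points on one side. It is not regular either if two marked points are joined by fewer than $r$ bounded edges, since their difference is then confined to a hyperplane.
\end{remark}

\begin{remark}[Walls]\label{rem-wall}
A \emph{wall} is a type with one 4-valent vertex and all other vertices 3-valent. If $T_1,\dots,T_4$ are the branches at this vertex, the wall has the three 3-valent \emph{resolutions}
\[ \alpha_1=T_1T_2|T_3T_4,\qquad \alpha_2=T_1T_3|T_2T_4,\qquad \alpha_3=T_1T_4|T_2T_3. \]
Take the vertex next to $T_1$ as the root. The three evaluation matrices $M_i$ then differ only in the column of the new edge, and
\[ \det M_1+\det M_2+\det M_3=0. \]
This identity is due to Gathmann and Markwig (\cite{GM08}, proof of proposition 4.4), and their argument works for any $r$. Namely, if $v_i$ is the direction of $T_i$ then the three new columns add up to $v_i-v_1$ in the rows of the marked points in $T_i$. This is a combination of the columns of the root and of the bounded edges at the 4-valent vertex. By Cramer's rule the sign of $\det M_i$ determines on which side of the wall the type $\alpha_i$ occurs.
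\end{remark}

\begin{definition}[Multiplicities]\label{def-mult}
A \emph{multiplicity for $\PP^r$} assigns a unit $\mu(\alpha)\in R^\times$ to every regular type of degree $d$, for all $d$, independently of the numbering of the marked points. A \emph{multiplicity for all degrees} does the same for all regular types.
\begin{enumerate}
\item The \emph{pieces} of $\alpha$ are the connected components that remain after removing the marked points together with their vertices. A piece remembers its direction vectors, and which of its edges are ends of $\alpha$. We call $\mu$ \emph{multiplicative} if there is a function $\varphi$ such that $\mu(\alpha)=\prod_P\varphi(P)$ for all $\alpha$, where $P$ runs over the pieces of $\alpha$.
\item We call $\mu$ \emph{locally invariant} if for every wall of one of the degrees considered
\[ \sum_{i=1}^3\sgn(\det M_i)\,\mu(\alpha_i)=0. \]
\end{enumerate}
Here and below, terms with coefficient $0$ are omitted.
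\end{definition}

\begin{remark}[Cutting]\label{rem-cut}
Let $x_i$ be a marked point of a regular type $\alpha$, and let $\pm v$ be the directions of the two other edges at its vertex. If we replace one of the two sides of $x_i$ by a single end we get a type $\alpha'$, and if we replace the other side we get a type $\alpha''$. Their numbers of marked points satisfy $n'+n''=n+1$. With the root at $x_i$, and positions measured from there, the evaluation matrix has one diagonal block for each side. Both blocks must be square. So $\alpha'$ and $\alpha''$ satisfy \eqref{eq-dim}, and $m(\alpha)=m(\alpha')\,m(\alpha'')$.

Let $\ell_v$ be the type with one marked point and the ends $\pm v$, so that $m(\ell_v)=1$. Note that $\alpha$ and $\ell_v$ together have the same pieces as $\alpha'$ and $\alpha''$ together.
\end{remark}

It is more convenient to work with the quotient $\rho=\mu/m$ than with $\mu$. We record the properties of this quotient that we need.

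\begin{definition}[Weights]\label{def-weight}
Let $(L,\Lambda)$ be one of the following pairs:
\begin{enumerate}
\item[(I)] $L=\ZZ^r$ and $\Lambda=\ZZ^r\setminus\{0\}$;
\item[(II)] for odd $r$ only, $L$ and $\Lambda$ are the sets of vectors in $\ZZ^r$ with even and odd coordinate sum, respectively.
\end{enumerate}
A \emph{weight} on $\Lambda$ assigns a unit $\rho(\alpha)\in R^\times$ to every regular type with ends in $\Lambda$, independently of the numbering of the marked points, such that
\begin{gather}
\sum_{i=1}^3\det M_i\cdot\rho(\alpha_i)=0 \label{eq-wall}\\
\intertext{for every wall with ends in $\Lambda$, and}
\rho(\alpha)\,\nu(v)=\rho(\alpha')\,\rho(\alpha'') \label{eq-cut}
\end{gather}
in the situation of remark \ref{rem-cut}. Here $\nu(v)=\nu(-v):=\rho(\ell_v)$.
\end{definition}

In both cases a sum of $r-1$ vectors of $\Lambda$ lies in $L$, and $\Lambda+L\subset\Lambda\cup\{0\}$. So \eqref{eq-dim} for $\alpha'$ shows that the vector $v$ in \eqref{eq-cut} is in $\Lambda$. Moreover, three numbers with sum $0$ are determined up to a common sign by their absolute values. In \eqref{eq-wall} we may therefore replace the determinants by any three numbers with sum $0$ and absolute values $m(\alpha_i)$.

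If $\mu$ is a multiplicative and locally invariant multiplicity for all degrees then $\mu/m$ is a weight in case (I). To get a weight from a multiplicity for $\PP^r$ we have to complete arbitrary ends to ends with directions $e_i$.

\begin{definition}[Caps]
A \emph{cap} for a vector $v$ is a regular type with a distinguished end of direction $-v$ that shares its vertex with a marked point, and all of whose other ends have directions among $e_0,\dots,e_r$. To \emph{attach} it to an end $v$ of a type $\alpha$ we delete the distinguished end, this marked point and their vertex, and substitute the remaining branch for the end $v$.
\end{definition}

Attaching a cap $\pi$ preserves \eqref{eq-dim}. For 3-valent $\alpha$ the new evaluation matrix is block triangular, so the complex multiplicity gets multiplied by $m(\pi)$.

\begin{lemma}\label{lem-cap}
Choose case (I) if $r$ is even and case (II) if $r$ is odd. Then every $v\in\Lambda$ has a cap.
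\end{lemma}

\begin{proof}
Let $S$ be the set of vectors that have a cap. It contains $e_i$, with cap $\ell_{e_i}$. It also contains the sum $v$ of any linearly independent $v_1,\dots,v_r\in S$. To see this take a path with $r+1$ vertices carrying the ends $-v,v_1,\dots,v_r$, put marked points at its first and last vertex, and attach caps to $v_1,\dots,v_r$. In particular $-e_i\in S$ for all $i$.

It follows that if $I\subset\{0,\dots,r\}$ has $r-1$ elements and $v\in S$ is not in the span of the $e_i$ with $i\in I$, then
\begin{equation}\label{eq-move} v+\sum_{i\in I}\pm e_i\in S \end{equation}
for all choices of signs. Suppose that the $j$-th coordinate of $v$ is non-zero. Applying \eqref{eq-move} twice with $I=\{1,\dots,r\}\setminus\{j\}$ we can change any other coordinate by $\pm2$. These steps are reversible. They lead from any $v\neq0$ to any vector congruent to $v$ modulo $2$ that has no zero coordinate: adjust the coordinates other than the $j$-th first, and the $j$-th last. Hence with $v$ the set $S$ contains all non-zero vectors congruent to $v$ modulo $2$.

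Now apply \eqref{eq-move} to a representative outside all the spans. As $e_0+\dots+e_r=0$, this changes the class modulo $2$ by $e_j+e_k$ for any $j\neq k$. The vectors $e_j+e_k$ with $j,k\ge1$ generate all classes with even coordinate sum, so $S$ contains all vectors with odd coordinate sum. If $r$ is even then $e_0+e_1$ has odd coordinate sum, and we get all classes.
\end{proof}

\begin{proposition}\label{prop-extend}
Let $\mu$ be a multiplicative and locally invariant multiplicity for $\PP^r$, and let $\Lambda$ be as in lemma \ref{lem-cap}. Then $\mu/m$ extends to a weight on $\Lambda$.
\end{proposition}

\begin{proof}
Fix a cap for every $v\in\Lambda$, taking $\ell_{e_i}$ for $v=e_i$. For a type $\alpha$ with ends in $\Lambda$ let $\hat\alpha$ be obtained by attaching these caps to all ends. The ends of $\hat\alpha$ are among the $e_i$ and have sum $0$, so $\hat\alpha$ has degree $d$ for some $d$. We set $\rho(\alpha)=\mu(\hat\alpha)/m(\hat\alpha)$. This extends $\mu/m$, since $\hat\alpha=\alpha$ for types of degree $d$.

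Attaching caps takes a wall to a wall and multiplies the complex multiplicities of its three resolutions by the same non-zero number. This gives \eqref{eq-wall}. In the situation of remark \ref{rem-cut} the types $\hat\alpha$ and $\hat\ell_v$ together have the same pieces as $\hat\alpha'$ and $\hat\alpha''$ together, and the products of their complex multiplicities agree as well. This gives \eqref{eq-cut}.
\end{proof}

\section{The Nambu bracket of a weight}\label{sec-bracket}

We now fix a weight $\rho$ on $\Lambda$. Its values on curves through two points will define a bracket, and the walls for three points will give identities for this bracket.

\begin{example}[Chains]\label{ex-chain}
Let $Q$ be the set of tuples $(v_0,\dots,v_r)\in\Lambda^{r+1}$ that have sum $0$ and span $\QQ^r$. Any $r$ entries of such a tuple are linearly independent. The corresponding \emph{chain} is a path with vertices $V_0,\dots,V_r$, with the end $v_k$ at $V_k$, and with marked points $x_1$ at $V_0$ and $x_2$ at $V_r$. The edge from $V_k$ to $V_{k-1}$ has direction
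\[ s_k:=v_0+\dots+v_{k-1}, \]
so the complex multiplicity is $|\det(v_1,\dots,v_r)|$. A 3-valent type with $n=2$ has $r$ bounded edges. Hence by remark \ref{rem-singular} the chains are exactly the regular types with $n=2$ and ends in $\Lambda$. We denote the weight of a chain by $F(v_0,\dots,v_r)$.
\end{example}

\begin{lemma}\label{lem-permute}
Let $\alpha$ be a regular type in which $x_1$ and $x_2$ are joined by a path of exactly $r$ bounded edges. Then permuting the $r+1$ other branches at the vertices of this path gives a regular type with the same weight. In particular $F$ is symmetric.
\end{lemma}

\begin{proof}
Contract an edge of the path to get a wall. One resolution is $\alpha$, and a second one is $\alpha$ with two neighbouring branches exchanged. In the third one $x_1$ and $x_2$ are joined by $r-1$ edges, so its determinant is $0$. The first two determinants are therefore opposite, and \eqref{eq-wall} shows that the weights agree.
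\end{proof}

\begin{definition}[The bracket]\label{def-bracket}
On the free $R$-module with basis $z^v$ for $v\in\Lambda$ we define an alternating $r$-linear bracket by
\[ [z^{v_1},\dots,z^{v_r}]=\det(v_1,\dots,v_r)\,\frac{F(v_1,\dots,v_r,-v)}{\nu(v)}\,z^v,\qquad v=v_1+\dots+v_r, \]
if $v_1,\dots,v_r$ are linearly independent, and by $0$ otherwise. To any $f_1,\dots,f_{r-1}\in\Lambda$ we associate the operator, vector and linear form
\[ D=[z^{f_1},\dots,z^{f_{r-1}},\,\cdot\,],\qquad u=f_1+\dots+f_{r-1},\qquad \omega=\det(f_1,\dots,f_{r-1},\,\cdot\,). \]
So $Dz^a$ is a unit multiple of $z^{a+u}$ if $\omega(a)\neq0$, and $0$ otherwise.
\end{definition}

\begin{proposition}\label{prop-identities}\leavevmode
\begin{enumerate}
\item Every operator $D$ as in definition \ref{def-bracket} is a derivation of the bracket.
\item Let $D',u',\omega'$ belong to a second tuple $f'_1,\dots,f'_{r-1}$. Then $DD'z^a=D'Dz^a$ for all $a\in\Lambda$ with $\omega(u')\,\omega'(a)=\omega'(u)\,\omega(a)$.
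\end{enumerate}
\end{proposition}

\begin{proof}
Let $v_0,\dots,v_r\in\Lambda$ be vectors with sum $-u$. We consider types with three marked points and the ends $f_1,\dots,f_{r-1},v_0,\dots,v_r$. They are built from two parts. The first is a path $V_0,\dots,V_r$ carrying the ends $v_k$ and the points $x_1,x_2$ as in example \ref{ex-chain}. The second is a branch $B$ that consists of a path with $r-1$ vertices carrying the ends $f_1,\dots,f_{r-1}$, the point $x_3$ at its first vertex, and a connecting edge at its last vertex. The $r-1$ bounded edges of $B$ have directions $f_1,\ f_1+f_2,\ \dots,\ u$. We define
\begin{itemize}
\item $X_k$ for $1\le k\le r$ by attaching $B$ to the interior of the edge $V_{k-1}V_k$;
\item $Y_k$ for $0\le k\le r$ by attaching $B$ to the interior of the end $v_k$.
\end{itemize}
Attaching $B$ to the vertex $V_k$ gives a wall with resolutions $X_k$, $X_{k+1}$ and $Y_k$. For $k=0$ and $k=r$ this defines two further types $X_0$ and $X_{r+1}$, in which $B$ shares a vertex with $x_1$ and $x_2$, respectively.

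Set
\[ y_k=(-1)^k\,\omega(v_k)\det(v_0,\dots,\widehat{v_k},\dots,v_r),\qquad t_k=y_0+\dots+y_{k-1}. \]
Then $t_0=0$, and $t_{r+1}=0$ by Cramer's rule. We claim that
\[ m(Y_k)=|y_k|\qquad\text{and}\qquad m(X_k)=|t_k|. \]
Put the root at $x_1$. For $Y_k$ the matrix is block triangular, with one block for $x_2$ and the path and one for $x_3$ and the remaining edges. These give the two factors of $y_k$. The types $X_0$ and $X_{r+1}$ are not regular by remark \ref{rem-singular}. For the other $X_k$ the columns of $B$ are non-zero only in the rows of $x_3$, and expanding along them replaces these $r$ rows by the single row $\omega(x_3)$. What remains is a square matrix with the columns
\[ (-s_j,-\omega(s_j))\quad(1\le j\le k)\qquad\text{and}\qquad(v_j+\dots+v_r,0)\quad(k\le j\le r). \]
Unimodular column operations turn them into $(v_j,\omega(v_j))$ for $0\le j<k$ and $(v_j,0)$ for $k\le j\le r$. Expansion along the last row now gives $\pm t_k$, as claimed.

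So \eqref{eq-wall} for the wall at $V_k$ reads $t_{k+1}\rho(X_{k+1})=t_k\rho(X_k)+y_k\rho(Y_k)$. Adding up these equations we obtain
\begin{equation}\label{eq-sum}
\sum_{j<k}y_j\,\rho(Y_j)=0\qquad\text{whenever }t_k=0.
\end{equation}
If $y_j\neq0$ we can compute $\rho(Y_j)$ by moving the branch that contains $B$ to $V_0$ with lemma \ref{lem-permute} and then cutting at $x_1$. Both halves are chains, so
\begin{equation}\label{eq-Y}
\rho(Y_j)=\frac{F(v_0,\dots,v_j+u,\dots,v_r)\,F(f_1,\dots,f_{r-1},v_j,-v_j-u)}{\nu(v_j+u)}.
\end{equation}

To prove (a) let $v_1,\dots,v_r\in\Lambda$ and put $v_0=-u-v_1-\dots-v_r$. If $v_0=0$ then all terms of the derivation rule vanish, since no bracket has exponent $0$. Otherwise $v_0\in\Lambda$. We have $\omega(v_1+\dots+v_r)=-\omega(v_0)$ and
\[ \det(v_1,\dots,v_j+u,\dots,v_r)=(-1)^j\det(v_0,\dots,\widehat{v_j},\dots,v_r) \]
for $j\ge1$. Hence \eqref{eq-Y} gives
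\begin{align*}
D[z^{v_1},\dots,z^{v_r}]&=-y_0\,\rho(Y_0)\,\nu(v_0)^{-1}z^{-v_0},\\
[z^{v_1},\dots,Dz^{v_j},\dots,z^{v_r}]&=y_j\,\rho(Y_j)\,\nu(v_0)^{-1}z^{-v_0},
\end{align*}
and (a) is equation \eqref{eq-sum} for $k=r+1$.

To prove (b) put $b=-a-u-u'$. As before we may assume that $b\neq0$. We take $(v_0,\dots,v_r)=(a,b,f'_1,\dots,f'_{r-1})$. With $\varepsilon=(-1)^{r-1}$ we then have
\[ y_0=-\varepsilon\,\omega(a)\,\omega'(a+u),\qquad y_1=\varepsilon\,\omega'(a)\,\omega(a+u'), \]
and \eqref{eq-Y} gives
\[ (DD'-D'D)z^a=\varepsilon\,\bigl(y_0\rho(Y_0)+y_1\rho(Y_1)\bigr)\,\nu(b)^{-1}z^{-b}. \]
The assumption of (b) says that $t_2=y_0+y_1=0$. So this expression vanishes by \eqref{eq-sum}.
\end{proof}

\section{Rigidity of the bracket}\label{sec-rigid}

So far everything has an analogue in the plane. We will now use $r\ge3$ to show that the identities of proposition \ref{prop-identities} determine $F$ up to rescaling.

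We call a choice of vectors in $\Lambda$ \emph{generic} if it avoids a suitable proper Zariski closed subset depending on the earlier choices. Such choices exist since a coset of $L$ is Zariski dense.

\begin{remark}\label{rem-connect}
Consider tuples $w\in\Lambda^k$ with a fixed sum that satisfy some Zariski open condition. Given such a $w$ and a generic $w'$ with the same sum, form the tuples
\[ (w'_1,\dots,w'_{j-1},*,w_{j+1},\dots,w_k)\qquad\text{for }j=1,\dots,k, \]
where $*$ is determined by the sum. They lead from $w$ to $w'$, changing two entries at a time. For $w'=w$ they are all equal to $w$, so for generic $w'$ they all satisfy the condition. Hence any two of our tuples can be connected by such steps.
\end{remark}

The main computation takes place in three dimensions. Fix linearly independent vectors $h_1,\dots,h_{r-3}\in\Lambda$ with sum $H\in L$, and let $U=\QQ^r/\langle h_1,\dots,h_{r-3}\rangle$. In lemma \ref{lem-rank} and in the proof of proposition \ref{prop-rectangle} the words ``independent'' and ``plane'' refer to images in $U$.

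\begin{definition}
For $f,g\in\Lambda$ we set $D_{f,g}=[z^{h_1},\dots,z^{h_{r-3}},z^f,z^g,\,\cdot\,]$. Let $u\in L$ be non-zero in $U$. We write $D^u_f=D_{f,u-H-f}$ if $f$ and $u$ are independent, and $D^u_f=0$ otherwise. The $R$-module spanned by all $D^u_f$ with $f\in\Lambda$ is denoted by $E_u$.
\end{definition}

Thus $D^u_fz^a$ is a unit multiple of $z^{a+u}$ if $f,u,a$ are independent, and $0$ otherwise.

\begin{lemma}\label{lem-rank}\leavevmode
\begin{enumerate}
\item If $u,u'\in L$ are independent then $[E_u,E_{u'}]\subset E_{u+u'}$.
\item If $f,g,u$ are independent then $D^u_f$ and $D^u_g$ form a basis of $E_u$. An element of $E_u$ that kills $z^f$ is a multiple of $D^u_f$, and one that kills both $z^f$ and $z^g$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D_{f,g}z^c=k_c\,z^{c+f+g+H}$. Since $D_{f,g}$ is a derivation that kills all $z^{h_i}$ we have
\begin{equation}\label{eq-comm}
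[D_{f,g},D_{c,c'}]=k_c\,D_{c+f+g+H,\,c'}+k_{c'}\,D_{c,\,c'+f+g+H}.
\end{equation}
This proves (a).

For (b) let $P$ be the plane spanned by $f$ and $g$. First let $c\in\Lambda$ be a vector in $P$ that is non-zero in $U$, and put $c'=u-2H-f-g-c\in\Lambda$. Then $k_c=0$ and $k_{c'}$ is a unit, so \eqref{eq-comm} is a unit multiple of $D^u_c$. The same formula with the two pairs exchanged shows that this commutator is a combination of $D^u_f$ and $D^u_g$.

Let $X$ be the set of all $c\in\Lambda$ such that $D^u_c$ is in the span of $D^u_f$ and $D^u_g$. We have shown that whenever $c_1,c_2\in X$ and $c_1,c_2,u$ are independent, $X$ contains all vectors of $\Lambda$ in the plane of $c_1$ and $c_2$. In particular it contains those in $P$. As $D^u_c=-D^u_{u-H-c}$ for $c$ independent of $u$, it also contains those in the affine plane $u+P$.

Now let $c\in\Lambda$ be any vector independent of $u$. Choose $c_1\in\{f+u,g+u\}$ such that $c,c_1,u$ are independent. The plane of $c$ and $c_1$ meets $u+P$ in a rational line through $c_1$. This line contains a second point that comes from a vector $c_2\in\Lambda$. Then $c_1,c_2\in X$ span the same plane as $c,c_1$, and hence $c\in X$. So $D^u_f$ and $D^u_g$ span $E_u$. The remaining statements follow by applying a combination of them to $z^f$ and $z^g$.
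\end{proof}

\begin{proposition}\label{prop-rectangle}
Let $f,g,f',g'\in\Lambda$ with $f+g=f'+g'$. Then the quotient
\[ F(f,g,w)\,/\,F(f',g',w) \]
is the same for all $w\in\Lambda^{r-1}$ for which both tuples are in $Q$.
\end{proposition}

\begin{proof}
By remark \ref{rem-connect} it is enough to compare two tuples that differ in two entries. As $F$ is symmetric we can write them as
\[ w=(h_1,\dots,h_{r-3},a,-u-a),\qquad w'=(h_1,\dots,h_{r-3},b,-u-b), \]
where $u=f+g+H$. We have to show that $F(f,g,w')/F(f,g,w)$ does not depend on the pair $(f,g)$. To do so we parametrize the planes through $u$ by a number $s$ and prove that the corresponding operators depend affinely on $s$.

Let $P$ be the plane spanned by $u$ and $a$, and put $u'=2u+2a\in L$. Then $a$ is independent of each of the vectors $u$, $u'$ and $u+u'$. Choose linear forms $\eta,\xi,\xi'$ on $U$ with
\[ \ker\eta=P,\qquad \xi(u)=\xi'(u')=0,\qquad \xi(u')=\xi'(u)=1. \]
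The planes other than $P$ that contain $u$, $u'$ and $u+u'$ are, respectively,
\[ P_s=\ker(\xi+s\eta),\qquad P'_s=\ker(\xi'-s\eta),\qquad P''_s=\ker(\xi-\xi'+s\eta) \]
for $s\in\QQ$. Call such a plane \emph{admissible} if it contains a vector of $\Lambda$. It then also contains a vector of $\Lambda$ outside $P$.

We claim that $P_s$, $P'_s$ and $P''_s$ are admissible if the 2-adic absolute value of $s$ is sufficiently large. In case (I) every plane is admissible. In case (II) a hyperplane of $\QQ^r$ misses $\Lambda$ exactly if its primitive normal vector is congruent to $(1,\dots,1)$ modulo $2$. This is not so for $P$, which contains $a$. For 2-adically large $s$ the primitive normal vectors of the three planes are congruent modulo $2$ to that of $P$, which proves the claim.

For admissible $P_s$ pick $c\in\Lambda$ in $P_s\setminus P$, and let $A_s$ be the unit multiple of $D^u_c$ with $A_sz^a=z^{a+u}$. By lemma \ref{lem-rank} (b) it does not depend on $c$. Define $A'_s\in E_{u'}$ in the same way from $P'_s$. Put $K=D^u_a$ and $K'=D^{u'}_a$, and fix one operator $A$ among the $A_s$ and one operator $A'$ among the $A'_s$. Since $A_s-A$ and $A'_s-A'$ kill $z^a$, the same lemma gives
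\[ A_s=A+\psi(s)\,K\qquad\text{and}\qquad A'_s=A'+\psi'(s)\,K' \]
with $\psi(s),\psi'(s)\in R$.

Now suppose that $P_s$, $P'_{s'}$ and $P''_{s+s'}$ are admissible, and consider the commutator $[A_s,A'_{s'}]\in E_{u+u'}$. By proposition \ref{prop-identities} (b) it kills $z^c$ whenever $(\xi'-s'\eta)(c)=(\xi+s\eta)(c)$, that is for $c$ in $P''_{s+s'}$. Its value on $z^a$ is $Az^{a+u'}-A'z^{a+u}$, since $K$ and $K'$ kill all $z^c$ with $c$ in $P$. By lemma \ref{lem-rank} (b) the commutator therefore depends only on $s+s'$. Proposition \ref{prop-identities} (b) also shows that $[K,K']=0$. We conclude that
\[ \psi(s)\,[K,A']+\psi'(s')\,[A,K'] \]
depends only on $s+s'$. So if $P_s$ and $P_{s+t}$ are admissible we have
\begin{equation}\label{eq-pexider}
\bigl(\psi(s+t)-\psi(s)\bigr)\,[K,A']=\bigl(\psi'(s'+t)-\psi'(s')\bigr)\,[A,K']
\end{equation}
for all 2-adically large $s'$.

The operator $[K,A']$ has a unit among its matrix coefficients. In fact, if $c\in\Lambda$ lies in the plane of $A'$ but not in $P$ then $[K,A']z^c=-A'Kz^c$. This is a unit multiple of a basis vector, because $c+u$ does not lie in the plane of $A'$. Hence \eqref{eq-pexider} shows that $\psi(s+t)-\psi(s)$ depends only on $t$. Taking $s$ 2-adically large we see that this function of $t$ is defined on all of $\QQ$ and additive. So it is $\QQ$-linear, which means that $A_s$ is an affine function of $s$.

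Finally write $A_sz^b=C(s)\,z^{b+u}$, so that $C$ is affine in $s$. If $\eta(b)=0$ then $K$ kills $z^b$, so $C$ is constant, and $\xi(b)\neq0$. If $\eta(b)\neq0$ then $b$ lies in one of the planes $P_s$. This plane is admissible, and $C$ vanishes at the corresponding $s$. In both cases $C(s)$ is a constant multiple of $\xi(b)+s\eta(b)$. On the other hand, if $P_s$ is the plane of $f$ and $g$ then by definition \ref{def-bracket}
\[ C(s)=\frac{\xi(b)+s\eta(b)}{\xi(a)}\cdot\frac{\nu(a+u)}{\nu(b+u)}\cdot\frac{F(f,g,w')}{F(f,g,w)}, \]
and $\xi(b)+s\eta(b)\neq0$. So the last factor does not depend on $(f,g)$.
\end{proof}

It remains to solve the functional equation that we have just found. The next statement does not involve the bracket any more, and independence refers to $\QQ^r$ again.

\begin{proposition}\label{prop-product}
Let $F:Q\to R^\times$ be any symmetric function that satisfies the conclusion of proposition \ref{prop-rectangle}. Then there are $\kappa\in R^\times$ and $\lambda:\Lambda\to R^\times$ with
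\[ F(v_0,\dots,v_r)=\kappa\,\lambda(v_0)\cdots\lambda(v_r). \]
\end{proposition}

\begin{proof}
We write the group $R^\times$ additively. Two independent pairs $p,p'$ with the same sum can be completed to elements of $Q$ by a common $w$, and by assumption $\delta(p;p')=F(p,w)-F(p',w)$ does not depend on this $w$. Using one $w$ for three pairs we see that
\begin{equation}\label{eq-add} \delta(p;p')+\delta(p';p'')=\delta(p;p''). \end{equation}

For $t\in L$ let $\Lambda_t$ be the set of all $a\in\Lambda$ with $a+t\in\Lambda$. Call $(a,b)\in\Lambda_t^2$ \emph{good} if the pairs $(a,b)$, $(a+t,b)$ and $(a,b+t)$ are independent, and set
\[ \delta_t(a,b)=\delta(a+t,b;\,a,b+t)=-\delta_t(b,a) \]
in this case. For a good pair and generic $c$ the three triples $(a+t,b,c)$, $(a,b+t,c)$ and $(a,b,c+t)$ are independent. So they have a common completion to elements of $Q$. Comparing the three values of $F$ gives
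\[ \delta_t(a,b)=\delta_t(a,c)-\delta_t(b,c). \]
One $c$ works for any finite set of good pairs, so $\delta_t$ sums to zero along every closed path of good pairs. Hence there is a function $\gamma_t$ on $\Lambda_t$ with $\delta_t(a,b)=\gamma_t(a)-\gamma_t(b)$ for all good pairs. We are free to add a constant to each $\gamma_t$.

Next let $a,\,a+t,\,a+t+t'\in\Lambda$ and let $b$ be generic. By \eqref{eq-add} we have $\delta_{t'}(a+t,b)+\delta_t(a,b+t')=\delta_{t+t'}(a,b)$, that is
\[ \gamma_t(a)+\gamma_{t'}(a+t)-\gamma_{t+t'}(a)=\gamma_{t'}(b)+\gamma_t(b+t')-\gamma_{t+t'}(b). \]
So the left hand side is a function $\chi(t,t')$ that does not depend on $a$, and the right hand side is then $\chi(t',t)$. From its definition $\chi$ satisfies
\[ \chi(t,t')+\chi(t+t',t'')=\chi(t',t'')+\chi(t,t'+t''). \]
It is thus a symmetric 2-cocycle and describes an abelian extension of $L$ by $R^\times$. This extension splits since $L$ is free. After adding constants to the $\gamma_t$ we may therefore assume that $\chi=0$. Fixing $a_0\in\Lambda$ and setting $\lambda(a)=\gamma_{a-a_0}(a_0)$ we then get $\gamma_t(a)=\lambda(a+t)-\lambda(a)$.

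It follows that $F-\sum_i\lambda(v_i)$ takes the same value on two elements $(a+t,b,w)$ and $(a,b+t,w)$ of $Q$ as soon as $a$ and $b$ are independent. In remark \ref{rem-connect}, applied to $Q$, this extra condition on the steps is open and holds for $w'=w$. So any two elements of $Q$ are connected by such steps, and $F-\sum_i\lambda(v_i)$ is constant.
\end{proof}

\section{Uniqueness of the complex multiplicity}\label{sec-main}

We now know the weights of all curves through two points. To reach the other curves we use walls to move a marked point to a position where we can cut.

\begin{definition}
A weight is called \emph{trivial} if it is of the form
\[ \rho(\alpha)=\kappa\,\tau^n\prod_{v\in\Delta}\lambda(v) \]
for some $\kappa,\tau\in R^\times$ and $\lambda:\Lambda\to R^\times$.
\end{definition}

Every such function depends only on the degree and satisfies \eqref{eq-cut}. So it is indeed a weight, and the quotient of a weight by a trivial weight is again a weight.

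\begin{proposition}\label{prop-trivial}
Every weight is trivial.
\end{proposition}

\begin{proof}
By propositions \ref{prop-rectangle} and \ref{prop-product} we may divide by a trivial weight and assume that $F=1$.

Let us show that $\nu$ is then constant. Let $x,y\in\Lambda$ be independent and put $t=y-x$. Choose $f_1,f_3,\dots,f_{r-1}$ generic and set $f_2=f_1-t$. Let $D$ be the operator of $f_1,f_2,\dots,f_{r-1}$ and $D'$ the operator of $f_1+t,f_2,\dots,f_{r-1}$. Both tuples span the same hyperplane, and this hyperplane does not contain $x$. So $\omega(u')=\omega'(u)=0$, and proposition \ref{prop-identities} (b) applies to $a=x-u$. It says that
\[ \frac{\omega(a)\,\omega'(a)}{\nu(a+u')\,\nu(a+u+u')}=\frac{\omega(a)\,\omega'(a)}{\nu(a+u)\,\nu(a+u+u')}, \]
with non-zero numerators. As $a+u=x$ and $a+u'=y$ we get $\nu(x)=\nu(y)$. Hence $\nu$ is constant. Dividing by the trivial weight $\nu^{2-n}$ we may now assume that $\rho=1$ for $n\le2$.

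We prove that $\rho(\alpha)=1$ for $n\ge3$ by induction on $n$. Call a vertex a \emph{fork} if each of its three branches is or contains a marked point. There is at least one fork. For fixed $n$ we use a second induction on the number $k$ of edges between the vertex of $x_1$ and the nearest fork.

If $k=0$ there are marked points on both sides of $x_1$. Cutting at $x_1$ then gives two types with fewer than $n$ marked points, so $\rho(\alpha)=1$ by \eqref{eq-cut}.

If $k>0$ we contract the last edge on the way from $x_1$ to the fork. This gives a wall with $\alpha=T_1T_2|T_3T_4$, where $T_1$ is or contains $x_1$, and where $T_3$ and $T_4$ are or contain marked points. In the two other resolutions the vertex next to $T_1$ is a fork at distance $k-1$ from $x_1$. So each of them has weight $1$ or determinant $0$. As the three determinants add up to $0$, equation \eqref{eq-wall} becomes $\det M_1\cdot(\rho(\alpha)-1)=0$. Hence $\rho(\alpha)=1$.
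\end{proof}

Our main theorem follows by translating this back to multiplicities.

\begin{theorem}[Rigidity of the complex multiplicity]\label{thm-main}
Let $r\ge3$, and let $\mu$ be a multiplicative and locally invariant multiplicity with values in the units of a commutative $\QQ$-algebra $R$.
\begin{enumerate}
\item If $\mu$ is a multiplicity for $\PP^r$ then there are $\kappa,\tau,\beta\in R^\times$ such that
\[ \mu(\alpha)=\kappa\,\tau^n\beta^d\cdot m(\alpha) \]
for all regular types $\alpha$ of degree $d$ with $n$ marked points.
\item If $\mu$ is a multiplicity for all degrees then there are $\kappa,\tau\in R^\times$ and a function $\lambda:\ZZ^r\setminus\{0\}\to R^\times$ such that
\[ \mu(\alpha)=\kappa\,\tau^n\prod_{v\in\Delta}\lambda(v)\cdot m(\alpha) \]
for all regular types $\alpha$ of degree $\Delta$ with $n$ marked points.
\end{enumerate}
\end{theorem}

\begin{proof}
In (b) the quotient $\mu/m$ is a weight, and in (a) it extends to one by proposition \ref{prop-extend}. This weight is trivial by proposition \ref{prop-trivial}. For (a) set $\beta=\lambda(e_0)\cdots\lambda(e_r)$.
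\end{proof}

\begin{corollary}\label{cor-welschinger}
Assign a Laurent polynomial $\mu(\alpha)\in\CC[q^{\pm1/2}]$ to every regular type of degree $d$ in $\RR^3$, for all $d$. Assume that $\mu$ specializes to $m$ at $q^{1/2}=1$, and that it is multiplicative and locally invariant. Then the resulting counts $G_d$ of rational curves of degree $d$ through $2d$ points satisfy
\[ 105\,G_4^2=16\,G_3\,G_5. \]
In particular there is no value of $q$ at which they are the Welschinger invariants of $\PP^3$, even up to non-zero factors.
\end{corollary}

\begin{proof}
The values of $\mu$ are non-zero, hence units in $R=\CC(q^{1/2})$. By theorem \ref{thm-main} (a) we have $G_d=\kappa\,(\tau^2\beta)^dN_d$, and so $N_3N_5\,G_4^2=N_4^2\,G_3G_5$. Now use the values in the introduction. For the last statement note that $W_4=0$ whereas $W_3W_5\neq0$.
\end{proof}

We finish with multiplicities of the shape of example \ref{ex-naive}. For them no assumption on individual walls is needed.

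\begin{theorem}\label{thm-vertex}
Let $r\ge3$, and let $\mu(\alpha)=m(\alpha)\prod_V\theta(V)$ be a multiplicity for all degrees, where $\theta(V)\in R^\times$ depends only on the unordered triple of directions at the vertex $V$. Assume that in every degree with $r+1$ ends the $\mu$-count of curves through two general points does not depend on the points. Then $\mu$ is of the form in theorem \ref{thm-main} (b).
\end{theorem}

\begin{proof}
We work in case (I) and denote the value of $\mu/m$ on a chain by $F$ again. Every vector in $\RR^r$ can be written as $\sum_i t_iv_i$, uniquely up to adding a constant to all $t_i$. There is a curve of the type of the chain $(v_0,\dots,v_r)$ through $p_1,p_2$ exactly if the coefficients of $p_1-p_2$ satisfy $t_0>\dots>t_r$. So exactly one ordering of the ends occurs for two general points, and every ordering occurs for some points. The assumption therefore says that $F$ is symmetric.

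With $\sigma(v)=\theta(0,v,-v)$ we have
\[ F(v_0,\dots,v_r)=\sigma(v_0)\,\sigma(v_r)\prod_{k=1}^{r-1}\theta(s_k,v_k,-s_{k+1}). \]
Exchanging $v_0$ and $v_1$ shows that $\sigma$ is constant. Hence
\[ \frac{F(f,g,w)}{F(f',g',w)}=\frac{\theta(f,g,-f-g)}{\theta(f',g',-f-g)} \]
does not depend on $w$, and proposition \ref{prop-product} gives $F=\kappa\prod_i\lambda(v_i)$. Comparing the two formulas we see that, on triples with sum $0$ that span a plane, the function
\[ \theta_0(a,b,c)=\frac{\theta(a,b,c)}{\lambda(a)\lambda(b)\lambda(c)} \]
depends only on $c$. By symmetry it also depends only on $a$, and so it is constant.

In a regular type the directions at a vertex without marked point span a plane, since otherwise this vertex could be moved along a line without moving the marked points. Put $\epsilon(v)=\lambda(v)\lambda(-v)$. For $n\ge2$ we obtain
\[ \frac{\mu(\alpha)}{m(\alpha)}=\sigma^n\,\theta_0^{|\Delta|-2}\prod_{v\in\Delta}\lambda(v)\prod_E\epsilon(v_E), \]
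where $E$ runs over the $|\Delta|-3$ bounded edges of the tree obtained by forgetting the marked points. For a chain their directions are $s_2,\dots,s_{r-1}$. Exchanging $v_1$ and $v_2$ changes only $s_2$, so $\epsilon(v_0+v_1)=\epsilon(v_0+v_2)$. Any two independent vectors are of this form, and thus $\epsilon$ is constant. We conclude that
\[ \frac{\mu(\alpha)}{m(\alpha)}=\sigma^n\,\theta_0^{|\Delta|-2}\,\epsilon^{|\Delta|-3}\prod_{v\in\Delta}\lambda(v), \]
which also holds for $n=1$. By \eqref{eq-dim} this has the required form.
\end{proof}

\end{document}
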